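# Genericity Without Meaninglessness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantitative stratified genericity theorem of Arrial, Guerrieri and Kesner says that a meaningless subterm of a normalizing term can be replaced by any term, and that some normalization length is common to all replacements. We remove the hypothesis of meaninglessness, in call-by-value and in call-by-name. Suppose that a term yields a normal form, or a finite part of one, in fewer steps than a subterm needs to reach a surface normal form. Then that subterm can be replaced by any term, and all replacements have exactly the same shortest reductions. This threshold is attained by every meaningful term, and it adds up over disjoint subterms. We then ask whether $n$ steps of computation can use more of a subterm, at any depth, than the subterm computes by itself in $n$ steps. For top-down reductions they cannot, which gives Scott continuity with an optimal modulus. For arbitrary reductions they can, by an unbounded amount.

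## 1 Introduction

**Genericity.** Barendregt's Genericity Lemma [8] states that an unsolvable subterm has no influence on a normal form. Arrial, Guerrieri and Kesner [5] obtained the call-by-value (CbV) counterpart, where the meaningless terms are the inscrutable ones. Their main theorem holds in call-by-name (CbN) as well, and concerns reduction down to any depth $k\in\mathbb N\cup\{\omega\}$:

> **(G)** Let $t$ be meaningless and $C\langle t\rangle$ be $k$-normalizing. There is a number $i$ such that, for every $u$, both $C\langle t\rangle$ and $C\langle u\rangle$ reduce in $i$ steps to $k$-normal forms, and these agree down to depth $k$.

To our knowledge, (G) is still the strongest quantitative form of genericity.

**What (G) Leaves Out.** First, (G) says nothing about a meaningful $t$, however slow it is. Second, $i$ is just one common length, so (G) does not exclude that some replacement has a shorter normalization. One cannot ask for all lengths to agree: $(\lambda y.I)(\lambda z.\Omega)$ has normalizations of every length at least $2$, and $(\lambda y.I)(\lambda z.z)$ has only one. Third, (G) needs everything down to depth $k$ to normalize.

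**Our First Contribution: A Sharp Threshold.** The *delay* $\delta(t)$ is the least number of steps that take $t$ to a surface normal form, where steps below the surface are allowed. It is infinite exactly when $t$ is meaningless. We prove the following (Theorem 4.4 and Corollary 4.5).

> Let $t$ be any term. If $C\langle t\rangle$ reaches a $k$-normal form in $n<\delta(t)$ steps, then every $C\langle u\rangle$ reaches the same one down to depth $k$. Moreover, all the terms $C\langle u\rangle$ have the same shortest $k$-normalizations, position by position.

The same holds for any finite part of a normal form. The condition $n<\delta(t)$ is decidable, unlike meaninglessness, and the inequality cannot be weakened.

**Our Second Contribution: Counting Locally.** Only the steps spent on $t$ need to be counted. If $t$ is not already surface normal, this makes the threshold a necessary and sufficient condition for genericity. We deduce that a reduction pays the sum of the delays of any disjoint non-generic subterms. We also obtain a quantitative sequentiality theorem (Theorem 4.7).

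**Our Third Contribution: Below the Surface.** The threshold suggests a stronger principle: $n$ steps from $C\langle t\rangle$ use only as much of the normal form of $t$ as $t$ can compute in $n$ steps. We prove this for top-down reductions (Theorem 6.3). We disprove it for arbitrary reductions, even if $t$ is granted $f(n)$ steps for an arbitrary function $f$ (Theorem 6.5).

**Methodological Remark.** A shortest reduction may work under an abstraction before copying it, so the delay is not the length of surface reduction. The main difficulty is to show that a context cannot offer $t$ a shortcut to its surface normal form. Theorem 6.5 shows that such shortcuts do exist deeper down. We rule them out at the surface by an auxiliary calculus in which the context is opaque.

**Outline.** Section 2 presents the CbV calculus and Section 3 the general tools. Sections 4 and 5 prove the threshold theorem in CbV and CbN. Section 6 treats deeper levels, and Section 7 discusses related work. The case analyses are in the Appendix.

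## 2 The CBV-Calculus

**Syntax.** The terms, values and list contexts of the value substitution calculus [4] are
$$t,u,s ::= v\mid tu\mid t[x\backslash u],\qquad v::=x\mid\lambda x.t,\qquad L::=\square\mid L[x\backslash t].$$
A *closure* $t[x\backslash u]$ has *body* $t$ and *content* $u$. We write $t\{x\backslash u\}$ for substitution, $I=\lambda x.x$, and $\Omega=(\lambda x.xx)(\lambda x.xx)$. Bound variables are kept distinct from each other and from free ones.

*Partial terms* $p,q,r$ may also contain a constant $\bot$, which is not a value. The subterm at position $\pi$ is $p|_\pi$. We say that $\pi$ is *in* $p$ if $p$ has a symbol other than $\bot$ there. We write $p\le q$ if $p$ results from $q$ by replacing some subterms with $\bot$. Two partial terms below a common one have a meet $p_1\wedge p_2$, made of the positions in both.

**Stratification.** The edge from an abstraction to its body is *deep*, and the other edges of the syntax tree are *shallow*. The *depth* of a position is the number of deep edges above it. The *surface* is depth $0$. An *entry* is the root or the lower end of a deep edge. The *entry of* a position is the last entry on the path to it. We use $C$ for arbitrary one-hole contexts, and $S$ for those whose hole is at the surface.

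The *truncation* $p{\restriction}k$ puts $\bot$ at all entries of depth $k+1$. We set $p{\restriction}\omega=p$ and $p{\restriction}(-1)=\bot$. The stratified equality $t\equiv_k u$ of [5] is $t{\restriction}k=u{\restriction}k$.

**Operational Semantics.** The rules are
$$L\langle\lambda x.s\rangle\,t\mapsto L\langle s[x\backslash t]\rangle,\qquad t[x\backslash L\langle v\rangle]\mapsto L\langle t\{x\backslash v\}\rangle,$$
where $L$ captures no variable of $t$. They apply to partial terms too. The relation $\to_k$ contracts a redex of depth at most $k$, and its normal forms are called *$k$-normal*. *Full* reduction is $\to_\omega$. We fix a level $\ell\in\mathbb N\cup\{\omega\}$, and unqualified reductions use $\to_\ell$.

We write $p\cdot\pi$ for the result of contracting the redex at $\pi$. The *trace* $\rho$ of a reduction is its sequence of positions, and $p\cdot\rho$ is its result. The *skeleton* of a redex consists of its root, the closures of $L$, and the root of the abstraction or value inside $L$. It lies at the surface of the redex.

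**Lemma 2.1 (Skeletons).** *Let $p,p_1,p_2\le q$.*

1. *$p$ has a redex at $\pi$ iff $q$ has a redex at $\pi$ whose skeleton is in $p$. In that case $p\cdot\pi\le q\cdot\pi$, and each $\bot$ of $p\cdot\pi$ descends from a $\bot$ of $p$. If the latter stands for $r$ in $q$, the former stands in $q\cdot\pi$ for $r$ or for some $r\{x\backslash v\}$.*
2. *If $p_1$ and $p_2$ have a redex at $\pi$, then $(p_1\wedge p_2)\cdot\pi=p_1\cdot\pi\wedge p_2\cdot\pi$.*
3. *If $p$ has a $\bot$ at the surface, so does every full reduct of $p$.*

*Proof.* A contractum is assembled from the parts of the redex by at most one substitution. Substitution is monotone and commutes with meets, by induction on the body. No rule erases a surface $\bot$ or moves it below a deep edge. ∎

In particular, every trace from $p$ *lifts* to every $q\ge p$. We use two published facts.

**Lemma 2.2 ([2, 4], see [5, §2 and §6.2]).**

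1. *Full reduction is confluent.*
2. *A term is meaningful iff it is $\to_0$-normalizing, iff it has a $0$-normal full reduct.*

For reduction, $\bot$ behaves like $zz$ with $z$ a reserved variable. Hence confluence also holds for partial terms.

**Observations.** An *observation* $a$ is a partial term that has no redex and has $\bot$ only at entries. A reduction *reaches* $a$ if its last term is above $a$. We say that $p$ *reaches* $a$ if some reduction from $p$ does.

**Lemma 2.3 (Observations).**

1. *If $a\le p$ and $\pi$ is in $a$, then $p|_\pi$ has neither a redex nor a $\bot$ at its surface. Hence every full reduct of $p$ is above $a$.*
2. *If $p$ reaches $a$, then every full reduct of $p$ has a full reduct above $a$.*
3. *Let $s$ be a $k$-normal term. Then $s{\restriction}k$ is an observation, and the terms above it are $k$-normal and $\equiv_k s$. If a term reaches $s{\restriction}k$, all its $k$-normal reducts are above $s{\restriction}k$.*

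*Proof.* (1) All surface positions of $p|_\pi$ are in $a$. A surface redex would thus have its skeleton in $a$, and be a redex of $a$. So all steps from $p$ occur at or below a $\bot$ of $a$.

(2) Use (1) and confluence.

(3) The first claims follow from Lemma 2.1(1) and from (1). By (1), reduction does not change the $k$-truncation of a $k$-normal term, so the last claim follows from (2). ∎

**Prices and Delay.** Applications and closures carry arbitrary *labels*, which do not affect reduction. The first rule hands the label of the application to the new closure. A *tariff* assigns a natural number to each pair of a rule and a label. The *price* of a step is the tariff of its rule and of the label at the root of its redex. Prices add along reductions. The order $\le$ respects labels, except that labels are ignored when comparing with an observation.

We fix a tariff. The *unit* tariff, which is constantly $1$, measures length. To count the steps *spent on* a subterm, we give it private labels and charge only for those.

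**Definition 2.4.** The *delay* $\delta(p)$ is the least price of a reduction from $p$ to a $0$-normal form, and is $\infty$ if there is none.

By Lemma 2.2, $\delta(t)=\infty$ iff $t$ is meaningless. Deep steps can lower the delay. For example, $(z(fz)(fz))[f\backslash\lambda y.Iy]$ needs $9$ surface steps, but only $7$ steps if $Iy$ is reduced first.

## 3 Towards Sharp Genericity: Key Tools

This section relies only on Lemmas 2.1–2.3, so it will also apply to CbN.

**Axioms.** A *gauge* is a function $g$ from partial terms to $\mathbb N\cup\{\infty\}$ that satisfies four axioms.

**Axiom 1 (Progress).** If $p\to_\ell p'$ at price $c$, then $g(p)\le g(p')+c$.

**Axiom 2 (Strictness).** $g(p)\le g(S\langle p\rangle)$.

**Axiom 3 (Substitution).** $g(p)\le g(p\{x\backslash v\})$.

**Axiom 4 (Normal Forms).** $g(p)=0$ if $p$ has neither a redex nor a $\bot$ at its surface.

Let $g_\bot(p)$ be $\infty$ if $p$ has a surface $\bot$, and $0$ otherwise. This is a gauge by Lemma 2.1(3). The delay satisfies Axioms 1 and 4 by definition. Section 4 proves the other two.

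**Transferring Reductions.** Given a gauge, write $p\lhd_n q$ if there is $d\le p,q$ such that every $\bot$ of $d$ stands in $p$ for a subterm of gauge at least $n$. Here $n\in\mathbb Z\cup\{\infty\}$.

**Lemma 3.1 (Transfer).** *Let $p\lhd_n q$.*

1. *If $p$ has a step at $\pi$ of price $c$, then $p\cdot\pi\lhd_{n-c}q$ or $p\cdot\pi\lhd_{n-c}q\cdot\pi$.*
2. *If $q$ has a step at $\pi$, then $p\lhd_n q\cdot\pi$ or $p\cdot\pi\lhd_n q\cdot\pi$.*

*When both sides move, the two steps have the same depth and price.*

*Proof.* Let $d$ be a witness. If the skeleton of the redex is in $d$, then both sides have the redex. By Lemma 2.1(1) and Axiom 3, $d\cdot\pi$ witnesses $p\cdot\pi\lhd_n q\cdot\pi$.

Otherwise $d$ has a $\bot$ at some $\theta$ that is either a prefix of $\pi$ or a skeleton position strictly below $\pi$. In the second case $p|_\pi=S\langle p|_\theta\rangle$ for some $S$. Then $g(p|_\pi)\ge n$ by Axiom 2, and we may replace $d|_\pi$ by $\bot$. So we may assume that $\theta$ is a prefix of $\pi$. The other side then stays still and $d$ remains a witness, by Axiom 1 in case (1). ∎

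**Proposition 3.2 (Threshold).** *If $p\lhd_n q$ and $p$ reaches $a$ at a price less than $n$, then $q$ reaches $a$.*

*Proof.* Iterating Lemma 3.1(1) gives reducts $p'\lhd_{n'}q'$ with $n'>0$ and $a\le p'$. Let $d$ be a witness. By Lemma 2.3(1) and Axiom 4, no $\bot$ of $d$ is at a position in $a$. Hence $a\le d\le q'$. ∎

**Shortest Reductions.** Call $p$ *blocked* for $a$ if there are an observation $b\le p$ and a position $\beta$ in $a$ such that $b|_\beta=\bot$ and $p|_\beta$ has a surface $\bot$.

By Lemma 2.3(1), a blocked $p$ is not above $a$, and every step from $p$ is inside $p|_\beta$ or disjoint from it. Its full reducts are therefore blocked, by Lemma 2.1(3). So, by Lemma 2.3(2), *a partial term with a blocked reduct does not reach $a$*.

**Lemma 3.3 (Projection).** *Let $p\le q$ and $a\le q\cdot\rho$. Some subsequence $\rho'$ of $\rho$ is a trace from $p$, with unchanged depths and prices, such that $p\cdot\rho'$ is above $a$ or blocked for $a$.*

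*Proof.* We have $p\lhd_\infty q$ for the gauge $g_\bot$. Iterating Lemma 3.1(2) gives $\rho'$ with $p\cdot\rho'\lhd_\infty q\cdot\rho$. Let $d$ be a witness. If $a\le d$, we are done.

Otherwise, as $a$ and $d$ are both below $q\cdot\rho$, some $\theta$ in $a$ has $d|_\theta=\bot$. Choose $\theta$ of least depth $j$, and let $\beta$ be its entry. The observation $b=a{\restriction}(j-1)$ is below $d$ and has $\bot$ at $\beta$. The subterm of $p\cdot\rho'$ at $\theta$ has a surface $\bot$, and hence so does the subterm at $\beta$. ∎

**Proposition 3.4 (Exactness).** *If $p\le q$ and $p$ reaches $a$, then $p$ and $q$ reach $a$ by the same shortest traces and at the same least price.*

*Proof.* Every trace that reaches $a$ from $p$ lifts to $q$. Conversely, $p$ has no blocked reduct. So every trace that reaches $a$ from $q$ has a subsequence that does so from $p$, by Lemma 3.3. The least lengths and prices therefore agree. If the trace from $q$ is shortest, the subsequence must be all of it. ∎

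**Proposition 3.5 (Support).** *If $q$ reaches $a$, there is a least $p\le q$ that reaches $a$. It has $\bot$ only at entries.*

*Proof.* Let $\rho$ be a shortest trace reaching $a$ from $q$. If $p_1,p_2\le q$ reach $a$, both do so by $\rho$, by Proposition 3.4. Then so does $p_1\wedge p_2$, by Lemma 2.1(2). There are finitely many partial terms below $q$, so a least $p$ exists.

Suppose that $p$ has a $\bot$ at the end of a shallow edge. Let $p'$ have $\bot$ at its parent instead. Then $p\lhd_\infty p'$ for $g_\bot$, so $p'$ reaches $a$ by Proposition 3.2. This contradicts minimality. ∎

We call $p$ the *support* of $a$ in $q$. A subterm occurrence of $q$ is *needed* for $a$ if its position is in the support.

## 4 Call-by-Value Sharp Genericity

### 4.1 The Probe Calculus

We must turn a reduction of $S\langle t\{x\backslash v\}\rangle$ into a reduction of $t$ that is no more expensive. To do so we hide the steps that depend on $S$ or $v$.

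**Syntax.** *Probes* extend terms with two constants and a *seal*:
$$P,Q,R::=x\mid\lambda x.P\mid PQ\mid P[x\backslash Q]\mid *\mid\circ\mid\lceil P\rceil.$$
The constant $*$ is an unknown value, and $\circ$ is an unknown computation. The seal $\lceil P\rceil$ evaluates $P$ and hides the result. Its edge is shallow. The values $V$ are the variables, the abstractions and $*$. We let $w$ range over values and $\circ$, and $K$ over list contexts of probes.

**Operational Semantics.** A *frame* $E$ is $\square Q$, $P[x\backslash\square]$ or $\lceil\square\rceil$. Every rule has the form
$$E\langle K\langle w\rangle\rangle\mapsto K\langle E\bullet w\rangle.$$
The *proper* steps $\to$ use the two usual rules:
$$(\square Q)\bullet\lambda x.P=P[x\backslash Q],\qquad P[x\backslash\square]\bullet V=P\{x\backslash V\}.$$
The *silent* steps $\leadsto$, allowed at any depth, use three more, where $c\in\{*,\circ\}$:
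$$(\square Q)\bullet c=\circ[x\backslash\lceil Q\rceil],\qquad P[x\backslash\square]\bullet\circ=P\{x\backslash *\},\qquad\lceil\square\rceil\bullet w=\circ.$$
The first silent rule also hands the label of the application to the new closure.

**Matching.** The relation $P\preceq t$ between probes and terms is the least one such that:

- $x\preceq x$, and $\preceq$ is compatible with abstractions and with equally labelled applications and closures;
- $*\preceq v$ for every value $v$, and $\circ\preceq t$ for every term $t$;
- if $P\preceq t$, then $\lceil P\rceil\preceq t$;
- (*skip*) if $P\preceq t$ and $x\notin\mathrm{fv}(P)$, then $P\preceq t[x\backslash u]$.

The next two lemmas are proved in Appendix A.

**Lemma 4.1 (Simulation).** *Let $P\preceq t$.*

1. *If $t\to t'$, then $P$ reduces to some $P'\preceq t'$ by silent steps and at most one proper step. The proper step has the depth and price of $t\to t'$.*
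2. *If $t$ is $0$-normal, then $P$ has no proper redex at the surface.*

**Lemma 4.2 (Postponement).** *Let $P\leadsto P'$.*

1. *If $P'\to P''$, then $P\to R\leadsto^*P''$ for some $R$, by a proper step of the same depth and price.*
2. *If $P$ has a proper redex at the surface, so does $P'$.*

**Proposition 4.3 (No Shortcut).** *The CBV delay is a gauge.*

*Proof.* Encoding $\bot$ as $zz$, it suffices to prove Axioms 2 and 3 for terms. Both are cases of
$$\delta(t)\le\delta(S\langle t\{x\backslash v\}\rangle).$$
Let $t^*$ be $t$ with all free variables replaced by $*$. Let $S^\circ$ be $S$ with every subterm off the path to the hole replaced by $\circ$. Then
$$P_0:=S^\circ\langle\lceil t^*\rceil\rangle\preceq S\langle t\{x\backslash v\}\rangle.$$

Take a reduction of price $m$ from the right-hand side to a $0$-normal form. By Lemma 4.1, $P_0$ reduces to a probe with no proper surface redex. The proper steps used have depth at most $\ell$ and total price at most $m$. By Lemma 4.2(1), they can all be moved before the silent steps. They then lead from $P_0$ to some $P_1$, which has no proper surface redex by Lemma 4.2(2).

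A probe $S^\circ\langle\lceil R\rceil\rangle$ has no value outside the seal, and hence no proper redex there. Also, $*$ behaves in proper steps like a free variable. So $P_1=S^\circ\langle\lceil t_1^*\rceil\rangle$, where $t$ reduces to $t_1$ at price at most $m$ and $t_1$ is $0$-normal. ∎

### 4.2 Sharp Genericity

**Theorem 4.4 (CBV Sharp Genericity).** *Let $t$ be any term, $C$ a context and $a$ an observation. Consider the following statements.*

1. *$C\langle t\rangle$ reaches $a$ at a price less than $\delta(t)$.*
2. *$C\langle\bot\rangle$ reaches $a$.*
3. *$C\langle u\rangle$ reaches $a$ for every term $u$.*
4. *$C\langle u\rangle$ reaches $a$ for every term $u$, and the set of shortest traces and the least price do not depend on $u$.*

*Then (1) implies (2), and (2), (3), (4) are equivalent. If $\delta(t)>0$ and the labels of $C$ cost nothing, all four are equivalent.*

*Proof.* For the gauge $\delta$ we have $C\langle t\rangle\lhd_{\delta(t)}C\langle\bot\rangle$. So (1) implies (2), by Proposition 3.2. Proposition 3.4 shows that (2) implies (4), which contains (3).

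If (3) holds, then (1) holds with $\Omega$ in place of $t$, because $\delta(\Omega)=\infty$. This gives (2).

Finally, if the labels of $C$ cost nothing, a reduction of $C\langle\bot\rangle$ lifts to one of $C\langle t\rangle$ of price $0$. So (2) implies (1) when $\delta(t)>0$. ∎

**Corollary 4.5 (Sharp Stratified Genericity).** *Let $k\in\mathbb N\cup\{\omega\}$ and $C\langle t\rangle\to_k^n s$ with $s$ $k$-normal. Suppose that $t$ reaches no $0$-normal form within $n$ steps of $\to_k$. Then all the terms $C\langle u\rangle$ are $k$-normalizing, and their $k$-normal forms are $\equiv_k s$. Their shortest $k$-normalizations have the same traces, of length at most $n$.*

*Proof.* Take $\ell=k$, the unit tariff and $a=s{\restriction}k$. Apply Theorem 4.4 and Lemma 2.3(3). ∎

For meaningless $t$, the hypothesis on $t$ holds for every $n$. We thus recover (G), and its $i$ can be chosen minimal for all $C\langle u\rangle$ at once.

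**Proposition 4.6 (Optimality).** *For every meaningful $t$ there are $C$ and $a$ such that $C\langle t\rangle$ reaches $a$ at price $\delta(t)$ but $C\langle\Omega\rangle$ does not reach $a$. For every $k$ and $n\ge1$, Corollary 4.5 fails if "within $n$ steps" is replaced by "within $n-1$ steps".*

*Proof.* Take $C=\square$. For the first claim, let $a=s{\restriction}0$, where $s$ ends a cheapest reduction from $t$ to a $0$-normal form. For the second, take $t=z[x_1\backslash z]\cdots[x_n\backslash z]$. It normalizes in $n$ steps and is not $0$-normal earlier. ∎

By Propositions 3.4 and 3.5, all subterms outside the support can be replaced at the same time without changing the shortest traces. The next theorem shows what the other subterms cost.

**Theorem 4.7 (Additivity and Sequentiality).**

1. *Let $t_1,\dots,t_m$ be pairwise disjoint subterm occurrences of a term $s$, all needed for $a$. Every reduction from $s$ that reaches $a$ has price at least $\delta(t_1)+\dots+\delta(t_m)$.*
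2. *Suppose that $p$ does not reach $a$ but some $q\ge p$ does. Then $p$ has a $\bot$ at a position $\theta$ such that, for every term $s\ge p$, every reduction from $s$ that reaches $a$ has price at least $\delta(s|_\theta)$.*

*Proof.* (1) Refine the labels so that they record which $t_j$, if any, they come from. Let $\tau_j$ be the tariff that charges as before for labels from $t_j$, and nothing for other labels. It leaves $\delta(t_j)$ unchanged. Since $t_j$ is needed, statement (2) of Theorem 4.4 fails for it. So the $\tau_j$-price of the reduction is at least $\delta(t_j)$. Each step is charged by at most one $\tau_j$, so we can sum over $j$.

(2) By Lemma 3.3, some reduct $p\cdot\rho'$ is blocked. The surface $\bot$ that blocks it descends from a $\bot$ of $p$, at a position $\theta$. Given $s\ge p$, let $q'$ be $s$ with $\bot$ at $\theta$. By Lemma 2.1(1), $q'\cdot\rho'$ is above $p\cdot\rho'$ and still has the blocking $\bot$. So it is blocked, and $q'$ does not reach $a$. Now apply Theorem 4.4 to $s|_\theta$. ∎

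## 5 Call-by-Name Sharp Genericity

**Syntax and Operational Semantics.** The CBN calculus of [5, §5] has the same terms and the same first rule. Its second rule is
$$t[x\backslash u]\mapsto t\{x\backslash u\},$$
whose skeleton is just the root. The deep edges now lead to the argument of an application and to the content of a closure. All other edges are shallow.

The other definitions are unchanged, except that substitutions $\{x\backslash v\}$ now range over all partial terms. Lemma 2.2 holds by [5, §5.1 and §6.3], where meaningful means solvable. Lemmas 2.1 and 2.3 and all of Section 3 keep their proofs.

**Probes.** CBN probes are terms with one extra constant $\circ$. There is one silent rule:
$$K\langle\circ\rangle\,Q\leadsto K\langle\circ\rangle.$$
The relation $\preceq$ is defined as before, without $*$ and seals.

**Lemma 5.1.** *Lemmas 4.1 and 4.2 hold for CBN probes.*

The proof is in Appendix B.

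**Proposition 5.2 (No Shortcut).** *The CBN delay is a gauge.*

*Proof.* In proper steps, $\circ$ behaves like a free variable. So simulation and postponement show, as in Proposition 4.3, that
$$t\{x\backslash\circ\}\preceq s\quad\text{implies}\quad\delta(t)\le\delta(s).\tag{$\star$}$$
Taking $s=t\{x\backslash u\}$ gives Axiom 3. Taking $s=t[x\backslash u]$, with the skip rule, gives Axiom 2 for $\square[x\backslash u]$. Clearly $\delta(\lambda x.t)=\delta(t)$. It remains to show $\delta(t)\le\delta(tu)$.

Consider a reduction of price $m$ from $tu$ to a $0$-normal form. If it has no root step, its steps inside $t$ take $t$ to a $0$-normal form.

Otherwise its first root step is $L\langle\lambda x.s\rangle u'\to L\langle s[x\backslash u']\rangle$. By then $t$ has been reduced to $L\langle\lambda x.s\rangle$, at some price $m_1$. The terms $L\langle\lambda x.s\rangle$ and $L\langle s\rangle$ have the same reductions, apart from the displayed binder, and so the same delay. By $(\star)$,
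$$\delta(L\langle s\rangle)\le\delta(L\langle s[x\backslash u']\rangle)\le m-m_1.$$
Hence $\delta(t)\le m$. ∎

**Theorem 5.3 (CBN Sharp Genericity).** *Theorem 4.4, Corollary 4.5, Proposition 4.6 and Theorem 4.7 hold in CBN.*

*Proof.* Their proofs apply with Proposition 5.2 in place of Proposition 4.3. ∎

The argument also works for the ordinary $\beta$-rule. There are then no closures, lists or skips. The root step in Proposition 5.2 yields $s\{x\backslash u'\}$, to which $(\star)$ applies directly. This sharpens the classical lemma.

**Corollary 5.4.** *In the pure $\lambda$-calculus, let $C\langle t\rangle\to_\beta^n s$ with $s$ normal. Suppose that no $\beta$-reduction of at most $n$ steps takes $t$ to a head normal form. Then every $C\langle u\rangle$ reduces to $s$ in at most $n$ steps, and the shortest traces do not depend on $u$.*

## 6 Below the Surface

Theorem 4.4 applies when the context has no time to see even the surface of $t$. We now consider contexts that see part of $t$. This section treats both calculi, with $\ell=\omega$.

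### 6.1 Top-Down Reductions

A redex with entry $\beta$ is *top-down* if no redex has its entry strictly above $\beta$. Equivalently, some observation below the term has $\bot$ at $\beta$. Thus a top-down reduction enters a subterm only when all levels on the path to it are finished.

Fix an observation $a$. Let $\mu(s)$ be the least number of top-down steps by which the term $s$ reaches $a$.

**Lemma 6.1 (Commutation).** *Let $s\to s_1$ be top-down, and let $s\to s'$ contract another redex. Then $s_1\to^*s_2$ and $s'\to s_2$ for some labelled term $s_2$, where the step from $s'$ is top-down.*

The proof is in Appendix C.

**Lemma 6.2 (Descent).** *If $\mu(s)$ is finite and $s\to s'$, then $\mu(s')\le\mu(s)$. The inequality is strict if the contracted redex is needed for $a$.*

*Proof.* We use strong induction on $n=\mu(s)$. Let $r$ be the contracted redex. If $n=0$, then $a\le s'$, and $r$ is not needed because it lies outside $a$.

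Otherwise take a top-down step $s\to s_1$ with $\mu(s_1)=n-1$. If it contracts $r$, we are done. If not, take $s_2$ from Lemma 6.1. The induction hypothesis, applied along $s_1\to^*s_2$, gives $\mu(s_2)\le n-1$. Hence $\mu(s')\le n$.

Suppose that $\mu(s')=n$. Then $\mu$ is constant along $s_1\to^*s_2$, so none of these steps contracts a needed redex. Such steps leave the support unchanged. Thus the support $p$ of $a$ in $s_1$ satisfies $p\le s_2$.

Give the root of $r$ a private label. Charge $1$ for steps with this label and the rule of $r$, and nothing for other steps. Every reduction from $s'$ has price $0$, and hence so does every reduction from $p\le s_2$. Therefore $s$ reaches $a$ at price $0$, by the step to $s_1$ followed by a lifted reduction of $p$.

On the other hand $\delta(r)\ge1$, because a redex remains a redex under steps strictly below its root. By Theorem 4.4, or 5.3 in CBN, $r$ is not needed. ∎

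**Theorem 6.3 (Deep Threshold).** *Let $t$ be any term, and let $C\langle t\rangle$ reach $a$ in $n$ top-down steps. Then $t$ reaches, in at most $n$ top-down steps, an observation $b$ such that $C\langle b\rangle$ reaches $a$. Consequently $C\langle u\rangle$ reaches $a$ for every $u$ that reaches $b$.*

*Proof.* Put $t_0=t$. As long as $t_j$ contains a redex needed for $a$ in $C\langle t_j\rangle$, contract one of least depth to obtain $t_{j+1}$. By Lemma 6.2, this stops at some $t_j$ with $j\le n$.

Supports have $\bot$ only at entries. So a redex of $t_j$ whose entry is strictly above that of the chosen redex would also be needed, and would have smaller depth. The chosen steps are therefore top-down in $t_j$.

When the process stops, let $b\le t_j$ be the part of $t_j$ that lies in the support. It has no redex and has $\bot$ only at entries, so it is an observation. The partial term $C\langle b\rangle$ is above the support, so it reaches $a$. Finally, if $u\to^*u'\ge b$, then $C\langle u\rangle\to^*C\langle u'\rangle\ge C\langle b\rangle$. ∎

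The bound $n$ is optimal, as $C=\square$ and $n=\mu(t)$ show.

**Corollary 6.4 (Continuity).** *$C\langle t\rangle$ reaches $a$ iff $C\langle b\rangle$ reaches $a$ for some observation $b$ reached by $t$.*

*Proof.* The implication from right to left is lifting. For the converse, by Theorem 6.3 it suffices to show that a term $s$ that reaches $a$ does so top-down. We use induction on $a$, the case $a=\bot$ being trivial.

By Lemma 2.2(2), surface steps take $s$ to a $0$-normal term $s_0$. By Lemma 2.3, $s_0$ reaches $a$ and has the same surface as $a$. Its subterms at entries of depth $1$ reduce independently, and they reach the corresponding parts of $a$. Apply the induction hypothesis to each of them. ∎

### 6.2 Arbitrary Reductions

For arbitrary reductions, Theorem 6.3 fails with any function of $n$ as the bound.

**Theorem 6.5 (Unbounded Shortcuts).** *In both calculi there are a context $C$ and terms $t_m$, with normal forms $s_m$, such that for all $m\ge1$:*

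1. *$C\langle t_m\rangle$ reduces to $s_m$ in $21$ steps;*
2. *if $t_m$ reaches an observation $b$ and $C\langle b\rangle$ reaches $s_m$, then $b=s_m$;*
3. *$t_m$ needs more than $m$ steps to reach $s_m$, or even a $2$-normal form.*

*Proof.* Write $t\,u^m$ for $t$ applied to $m$ copies of $u$, and $\lambda\_$ for a vacuous binder. Put $T=\lambda x.\lambda y.x$ and $F=\lambda x.\lambda y.y$, and define
$$\begin{aligned}
W&=\lambda y.(z\,x^m)[x\backslash\lambda w.yw], & W'&=\lambda y.z\,(\lambda w.yw)^m,\\
t_m&=\big(h\,(\lambda\_.z\,f^m)\,(\lambda\_.fI)\big)[f\backslash W], & s_m&=h\,(\lambda\_.z\,W'^m)\,(\lambda\_.z\,I^m),\\
C&=\big(h\,(eT)\,(eF)\big)[e\backslash\lambda h.\square].
\end{aligned}$$
The term $t_m$ normalizes to $s_m$. It has exactly two redexes: the outer closure, on $f$, and the inner closure, on $x$.

(1) Five steps take $C\langle t_m\rangle$ to $h\,(t_m\{h\backslash T\})\,(t_m\{h\backslash F\})$.

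In the first argument, contract the inner closure and then the outer one, and evaluate $T$ in four steps. These six steps give $\lambda\_.z\,W'^m$.

In the second argument, contract the outer closure and evaluate $F$, which gives $\lambda\_.WI$ in five steps. Two more give $\lambda\_.(z\,x^m)[x\backslash\lambda w.Iw]$. Two reduce $Iw$, and a last one gives $\lambda\_.z\,I^m$. The total is $5+6+10=21$.

(2) By Lemma 2.3(2), $b\le s_m$. If $b=\bot$, then $C\langle b\rangle$ reduces to the normal form $h\bot\bot$. Otherwise $b=h\,b_1b_2$, where $b_1$ and $b_2$ are values in the CBV case. Then $C\langle b\rangle$ reduces to $b$, which is normal. Lemma 2.3(2) now forces $b=s_m$.

(3) If the outer closure is contracted first, the result contains $z\,W^m$. If the inner one is contracted first, the next three steps are forced, and the result contains $z\,(\lambda w.Iw)^m$. In both cases there are $m$ redexes of depth $2$, in different arguments of the free variable $z$. No position above these arguments ever becomes a redex, so each argument needs a step of its own. ∎

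For partial observations, such shortcuts already occur at depth $1$. The term $t=(f\,I\,f^m)[f\backslash W]$ has normal form $z\,I^m\,W'^m$. By the same case split, it needs more than $m$ steps to become $1$-normal. Yet its last $m$ arguments can be computed in $4$ steps, and its first $m$ arguments in $6$. So $(z\,e\,e)[e\backslash\lambda\_.t]$ displays all of them, in two copies of $t$, after $11$ steps.

## 7 Related Works and Conclusion

**Related Works.** The closest result is (G). We take from [5] the two stratified calculi and the idea of transferring reductions through a common partial term. Accattoli and Lancelot [3] study a lighter form of genericity in CbN and CbV. Kesner, Arrial and Guerrieri [15] prove surface genericity for the bang calculus, whose approximation theory is developed in [12]. The genericity results of [3, 5, 15] concern meaningless terms. We know of no earlier threshold theorem for meaningful ones.

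Several of our tools adapt classical ideas.

- Axioms 1–3 are graded versions of the closure conditions on meaningless terms of Kennaway, van Oostrom and de Vries [14].
- Proposition 3.4 follows the principle of needed reduction [9, 13], that work on irrelevant subterms can be dropped.
- Least prefixes, as in Proposition 3.5, go back to Berry's stability [10] and are used by Abadi, Lampson and Lévy [1]. Barbarossa [6] proves a stability property for CbV by Taylor expansion.
- Tracing a $\bot$ back to its origin, as in Theorem 4.7(2), is the method of Bethke, Klop and de Vrijer [11] for sequentiality.
- Theorem 6.5 exploits the conflict between copying a redex and copying a future redex, familiar from Lévy's work on optimality [16].

Qualitative continuity and sequentiality are classical in CbN [8], and are derived from Taylor expansion in [7]. The conclusion of [5] proposes to obtain them, together with stability, by approximation and stratification. Proposition 3.5, Theorem 4.7 and Theorem 6.3 do this in both calculi, the last two with step bounds.

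**Conclusion.** Genericity needs only that a subterm be slower than the computation around it, and the delay is the exact threshold. For top-down reductions the threshold extends to every depth. For arbitrary reductions it does not extend below the surface. Our counterexample requires $t$ to compute many branches in a single reduction. We have not determined how much a context can accelerate one branch taken alone.

## Technical Appendix

### A Proofs of Section 4

Two facts follow by induction on the derivation of $P\preceq t$. First, $\mathrm{fv}(P)\subseteq\mathrm{fv}(t)$. Second, matching is *substitutive*: if also $V\preceq v$, then $P\{x\backslash V\}\preceq t\{x\backslash v\}$. Note too that no step creates free variables.

**Lemma A.1.** *If $P\preceq L\langle v\rangle$, then $P\leadsto^*K\langle w\rangle$ for some $K$ and some $w\preceq v$ with the following property.*

$(\dagger)$ *If $R\preceq r$, and every variable bound by $L$ and free in $R$ is free in $w$, then $K\langle R\rangle\preceq L\langle r\rangle$.*

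*Proof.* By induction on the derivation.

- If $P=\circ$, take $K=\square$ and $w=\circ$. Then $(\dagger)$ follows by skipping all of $L$.
- If $L=\square$ and $P$ is a value, take $K=\square$ and $w=P$.
- If the last rule matches two closures, apply the induction hypothesis to their bodies, and add the closure to $K$.
- If the last rule skips a closure on $y$, keep the $K$ and $w$ of the premise. Since $y\notin\mathrm{fv}(P)$, it is free in neither $K$ nor $w$. So it is not free in $K\langle R\rangle$, and the closure can be skipped again.
- If $P=\lceil P_1\rceil$, the induction hypothesis gives $P\leadsto^*\lceil K\langle w_1\rangle\rceil\leadsto K\langle\circ\rangle$. Property $(\dagger)$ for $w_1$ implies it for $\circ$, which has no free variables. ∎

**Proof of Lemma 4.1.** (1) We use induction on the derivation of $P\preceq t$. If $P$ is $*$ or $\circ$, take $P'=P$, noting that a value reduces only to values. For a seal, or for a step inside a subterm matched by a premise, use the induction hypothesis. For a step inside the content of a skipped closure, take $P'=P$. Three kinds of root step remain.

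- *A skipped closure.* Here $t=s[x\backslash L\langle v\rangle]$, with $P\preceq s$ and $x\notin\mathrm{fv}(P)$. By substitutivity, $P=P\{x\backslash *\}\preceq s\{x\backslash v\}$. Skipping $L$ gives $P\preceq t'$.
- *An application.* Here $P=P_1Q\preceq L\langle\lambda x.s\rangle u$. By Lemma A.1, $P_1\leadsto^*K\langle w\rangle$. If $w=\lambda x.R$, a proper step gives $K\langle R[x\backslash Q]\rangle$. Otherwise $w\in\{*,\circ\}$, and a silent step gives $K\langle\circ[x\backslash\lceil Q\rceil]\rangle$. Both results match $L\langle s[x\backslash u]\rangle$, by $(\dagger)$.
- *A matched closure.* Here $P=R[x\backslash Q]\preceq s[x\backslash L\langle v\rangle]$. By Lemma A.1, $Q\leadsto^*K\langle w\rangle$. If $w$ is a value, a proper step gives $K\langle R\{x\backslash w\}\rangle$. If $w=\circ$, a silent step gives $K\langle R\{x\backslash *\}\rangle$. Both results match $L\langle s\{x\backslash v\}\rangle$, by substitutivity and $(\dagger)$.

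Matched constructors have the same label and the same depth, which gives the claim about the proper step.

(2) Each surface application or closure of $P$ is matched with one of $t$. Moreover, $K\langle V\rangle\preceq r$ forces $r=L\langle v\rangle$, where $v$ is an abstraction if $V$ is. So a proper surface redex of $P$ yields a surface redex of $t$. ∎

**Proof of Lemma 4.2.** Let the silent step replace $E\langle K\langle w\rangle\rangle$ by $K\langle E\bullet w\rangle$ at position $\pi$.

(1) We distinguish cases on the root of the proper redex of $P'$. If it is disjoint from $\pi$, the two steps commute.

- *It lies in a content of $K$ or in $E\bullet w$.* The new closure $\circ[x\backslash\lceil Q\rceil]$ is not a proper redex. So the step is inside a content of $K$, inside $Q$, or inside a body $R\{x\backslash *\}$. Replacing a variable by $*$ creates no proper redex and commutes with proper steps. The step can therefore be done first, in the corresponding part of $P$.

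- *It is a closure of $K$.* The step turns $K\langle R\rangle$ into $K'\langle R\{y\backslash V\}\rangle$, where $K'$, $y$ and $V$ do not depend on $R$. Since $y$ is not free in $E$,
$$E\langle K\langle w\rangle\rangle\to E\langle K'\langle w\{y\backslash V\}\rangle\rangle\leadsto K'\langle E\bullet w\rangle,$$
and this is the required result.

- *It is strictly above $\pi$, and $\pi$ is not in its skeleton.* The proper redex is already present in $P$. Contracting it leaves zero or more disjoint copies of the silent redex, possibly with a value substituted. Silent steps commute with substitution of values, so contracting these copies gives $P''$.

- *It is strictly above $\pi$, and $\pi$ is in its skeleton.* Then $E\bullet w$ is a value inside a list context, which is possible only for the second silent rule. So the corresponding subterm of $P$ has the form
$$E'\big\langle K_1\langle K_2\langle V\rangle[x\backslash K\langle\circ\rangle]\rangle\big\rangle,$$
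where $E'$ is the frame of the proper redex. This is already a proper redex, since $V$ is an abstraction whenever $V\{x\backslash *\}$ is. Contracting it gives $K_1\langle K_2\langle E'\bullet V\rangle[x\backslash K\langle\circ\rangle]\rangle$. As $x$ is not free in $E'$, one silent step now gives $P''$.

In every case the proper step keeps its rule and label. It also keeps its depth, because silent steps move nothing across an abstraction.

(2) A proper redex and a silent redex never have the same root. A silent step strictly below the root of a proper redex leaves it a redex. Indeed, it turns any $K'\langle V\rangle$ into some $K''\langle V'\rangle$, where $V'$ is an abstraction if $V$ is.

A silent step above a proper surface redex moves it within the surface, possibly substituting $*$ for a variable. If that redex is a closure of $K$, only its body changes. The only subterm erased is $w$, which has no surface redex. In each case the proper surface redex survives. ∎

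### B Proofs of Section 5

**Proof of Lemma 5.1.** Matching is now substitutive for all $Q\preceq u$. The induction of Lemma A.1, without the seal case, shows that $P\preceq L\langle\lambda x.s\rangle$ implies $P=K\langle w\rangle$. Here $w\preceq\lambda x.s$ is $\circ$ or an abstraction, and $(\dagger)$ holds.

*Simulation.* Only the root steps differ from Appendix A.

- For a skipped closure, $P=P\{x\backslash\circ\}\preceq s\{x\backslash u\}$.
- For a matched closure, a proper step gives $R\{x\backslash Q\}\preceq s\{x\backslash u\}$.
- For $K\langle w\rangle Q\preceq L\langle\lambda x.s\rangle u$, take a proper step if $w$ is an abstraction, and the silent step to $K\langle\circ\rangle$ otherwise. Both results match $L\langle s[x\backslash u]\rangle$, by $(\dagger)$.

As before, a proper surface redex of $P$ is matched with a surface redex of $t$.

*Postponement.* Let the silent step be $K\langle\circ\rangle Q\leadsto K\langle\circ\rangle$. A disjoint proper step commutes with it. A proper step inside $K\langle\circ\rangle$ yields some $K'\langle\circ\rangle$, so it can be done first, at the same depth.

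A proper redex strictly above cannot have the root of $K\langle\circ\rangle$ in its skeleton, because $\circ$ is not an abstraction. So it is present before the silent step. Contracting it leaves disjoint copies of the silent redex, possibly instantiated, which are then contracted.

Finally, a silent step erases only the argument $Q$, which is below the surface, and an application that is not a proper redex. It therefore preserves proper surface redexes. ∎

### C Proofs of Section 6

**Proof of Lemma 6.1.** Let $\beta$ be the entry of the top-down redex, and let $b\le s$ be an observation with $\bot$ at $\beta$. Then $b\le s'$, so every redex of $s'$ with entry $\beta$ is top-down. It suffices to close the diagram with one step from $s'$ that has entry $\beta$.

This is immediate for disjoint redexes. Otherwise one redex contains the other, and there are two cases.

- *The inner root is outside the skeleton of the outer redex.* Contracting the inner redex leaves the outer one in place. Contracting the outer redex leaves disjoint copies of the inner one, possibly instantiated. Since reduction commutes with substitution, contracting what remains closes the diagram.
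- *The inner root is a closure of the list $L$ of the outer redex.* The inner step turns $L\langle r\rangle$ into $L'\langle r\{y\backslash u\}\rangle$, uniformly in $r$, where $u$ is a value in CBV. The variable $y$ is not free in the part of the outer redex outside $L\langle r\rangle$. So the diagram closes with one step on each side.

In both cases the labels agree. If the top-down redex is the outer one, we are done. If it is the inner one, then the outer redex also has entry $\beta$, by the definition of top-down. The inner redex then lies at the surface of the outer one. It therefore has exactly one copy after the outer step, and this copy again has entry $\beta$. ∎
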